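\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\eps}{\epsilon}

\title{Nearly Ballistic Random Walks on $\Z^2$\\ with Decreasing Conductances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a deterministic sequence of conductances on the square lattice, non-increasing in time and bounded between two positive constants, under which the random walk is transient. For any $\eps>0$, the sequence can be chosen so that almost surely the walk is at distance at least $t^{1-\eps}$ from the origin at all large times $t$. Amir, Benjamini, Gurel-Gurevich, and Kozma conjectured that a monotone and bounded change of conductances, if fixed in advance, cannot destroy recurrence. Li and Park recently proved this for increasing conductances and refuted it for decreasing conductances on general networks. To our knowledge, the decreasing case was open for $\Z^2$ with conductances between two constants.

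The construction resembles the error reduction that Ahmadinejad et al.\ (FOCS 2020) used to estimate random walks in small space, in which a crude procedure is applied repeatedly to its own residual. Our crude procedure is a narrow lane that carries the walker a long way with constant probability, and the residual is the probability mass that it leaves behind. Logarithmically many parallel lanes make the residual small enough for the whole structure to serve as one piece of a much longer lane at the next scale.
\end{abstract}

\section{Introduction}

This paper shows that random walk on $\Z^2$ can be made transient by lowering conductances within a bounded range, on a schedule that is fixed before the walk begins. Given positive conductances $c_t(u,v)$ on the edges of $\Z^2$ for each time $t\geq 0$, the walk moves at time $t$ from $u$ to a neighbor $v$ with probability proportional to $c_t(u,v)$. We prove the following.

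\begin{theorem}[informal; see Theorem~\ref{thm:main}]\label{thm:intro}
For every $\eps>0$ there are a constant $K$ and deterministic conductances $K\geq c_0\geq c_1\geq\cdots\geq 1$ on the edges of $\Z^2$ such that, almost surely, the first coordinate of the walk is at least $t^{1-\eps}$ at all large times $t$. In particular, the walk visits every vertex only finitely often.
\end{theorem}

Each of the networks $c_t$ is recurrent, and their limit is the ordinary lattice. Both the dimension and the direction of the change matter. Under the same hypotheses the walk on $\Z$ is recurrent~\cite[Section~4]{ABGK20}, and if the conductances increase instead, the walk on $\Z^2$ is recurrent~\cite{LP26}. Since the walk moves at unit speed, the exponent $1-\eps$ cannot be replaced by a number larger than $1$.

Our constant $K$ is very large. We do not determine what happens when $K$ is close to $1$, or whether the walk can have positive speed. Below we review the earlier work and then describe the proof.

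\subsection{Random Walks in Changing Environments}

Amir, Benjamini, Gurel-Gurevich, and Kozma~\cite{ABGK20} asked when recurrence and transience survive a change of conductances in time. They observed that boundedness alone is not enough, since a periodic traveling wave of conductances makes the walk on the half-line transient. For monotone changes on the half-line they proved four positive results, one for each combination of increasing or decreasing with recurrent or transient. One of these says that if $c_0$ is recurrent and $c_t$ decreases to a limit that is at least a constant multiple of $c_0$, then the walk is recurrent.

Those results allow the environment to react to the walker. In the plane this is too much freedom: the same paper gives a transient walk on $\Z^2$ in which edges next to the walker are raised from conductance $1$ to $2$. The authors conjectured that all four results hold on every graph when the environment is \emph{nonadaptive}, that is, chosen independently of the walk~\cite[Conjecture~7.1]{ABGK20}.

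Most later work concerns increasing environments. Dembo, Huang, and Sidoravicius~\cite{DHS14} studied growing domains in $\Z^d$, and Dembo, Huang, and Zheng~\cite{DHZ19} proved heat kernel estimates for walks with non-decreasing vertex weights. Park and Ray~\cite{PR24} treated environments that change sufficiently slowly. The closest work to ours is that of Li and Park~\cite{LP26}. They proved both increasing parts of the conjecture (see also Moumeni~\cite{Mou26}) and gave counterexamples to both decreasing parts, including a recurrent network on which the walk fails to be recurrent even though $c_\infty\geq\alpha c_0$ for a constant $\alpha>0$.

A bound on the ratio $c_0/c_\infty$ still leaves the network free to be tailored to the purpose. A vertex of enormous weight, for instance, can store the walker for as long as one likes. The square lattice with conductances in $[1,K]$ has no such storage: a high region of diameter $r$ holds the walker for a time of order $r^2$, up to a factor depending on $K$. Theorem~\ref{thm:intro} shows that the conjecture fails there as well.

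\subsection{Error Reduction}

Our approach has an analogue in the algorithm of Ahmadinejad, Kelner, Murtagh, Peebles, Sidford, and Vadhan~\cite{AKM20} for estimating random walk probabilities in small space. They unfold a walk in time into a layered graph, build a crude inverse $\mathbf{B}$ of its Laplacian $\mathbf{L}$ by recursion over scales, and then reduce the error by preconditioned Richardson iteration. Each round applies $\mathbf{B}$ to the current residual, so after $N$ rounds the error is $(\mathbf{I}-\mathbf{B}\mathbf{L})^N$. The recursion therefore needs only constant accuracy, and high accuracy is bought afterwards with logarithmically many cheap rounds.

In our construction, the walker's probability mass plays the role of the residual. A round is a pair of narrow lanes that attempt to carry the walker to a distant target. It succeeds with some absolute constant probability $q$, and what it fails to deliver is handed to the next round. The residual after $N$ rounds is a product of $N$ substochastic matrices, each of norm at most $1-q$ (Corollary~\ref{cor:residual}). The cost of a round is the strip of lattice that it uses up. We reduce the error at every scale of the recursion, rather than once at the end, and we do not need the spectral tools of~\cite{AKM20}.

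Two ideas are borrowed from other work. Using a succession of waves of conductance, each with a fixed chance of carrying the walker away, appears in the examples on the half-line in~\cite[Section~4]{ABGK20}. There the ratio $c_0/c_\infty$ is unbounded. Building reliable devices from unreliable ones through a self-similar hierarchy goes back to von Neumann~\cite{vN56} and G\'acs~\cite{Gac86}.

\subsection{Traps, lanes, and conveyors}

A plateau of high conductance with sloping sides traps the walker, and if one side is slowly eaten away the walker is pushed along. With $K$ fixed, this moves the walker only a bounded multiple of the plateau's width before losing it, which is diffusive behavior. The main step is to do much better.

\begin{theorem}[informal; see Theorem~\ref{thm:conveyor}]
Fix a large integer $m$, let $C\approx\sqrt m\log m$, and let $K$ be large in terms of $m$. For every $j$ there is a decreasing schedule of conductances in $[1,K]$, confined to a strip of width $O(C^j)$ and lasting $O(C^{2j})$ steps, that gathers the walker from anywhere in a rectangle of length at least $m^j$ and delivers it past the right end with probability at least $1-1/(2m)$.
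\end{theorem}

We call such a schedule a \emph{conveyor}. Placing $m$ conveyors end to end gives a \emph{lane}, which is $m$ times longer and succeeds with probability at least $1/2$. The conveyor at the next scale has $N=O(\log m)$ lanes on each side of its axis, and runs them in pairs from the inside out. A lane that has not yet been run is a flat plateau. It is therefore both a wall, which confines a walker dropped by the inner lanes, and a trap, which collects that walker for another attempt. After all the attempts, a funnel returns the walker to the axis, so that the next conveyor again has all of its lanes in reserve. The length has grown by a factor of $m$, while the time has grown by a factor of only $C^2=m^{1+o(1)}$.

\section{Preliminaries}

This section fixes notation and describes the environments that we use.

\subsection{Notation}

\paragraph{Weights and walks.} Let $\kappa\geq e^{10}$ be a constant, to be chosen in Section~\ref{sec:params}, and let $h=\ln\kappa$. A \emph{weight} is a function $w\colon\Z^2\to[1,\kappa]$. A sequence of weights $w_t$ defines conductances $c_t(u,v)=w_t(u)w_t(v)\in[1,\kappa^2]$. The associated walk moves at time $t$ to a neighbor $v$ of its current position with probability proportional to $w_t(v)$. We write its position as $X_t=(x_t,y_t)$, and we use $x$ and $y$ for the coordinates of the plane. If the weights are non-increasing in $t$, so are the conductances.

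\paragraph{Bars.} A \emph{bar} $\beta$ consists of a \emph{core} $[a,\infty)\times[b,b']\subseteq\R^2$ and a \emph{radius} $\rho\geq 3h$. We call $a$ its \emph{left end}, and allow $a=-\infty$ and $b=b'$. Its \emph{gauge} is
\[
\Phi_\beta(u)=\dist(u,\text{core})^2/\rho^2,
\]
where distance is Euclidean. The \emph{track} $\Pi_r(a)$ is the bar with core $[a,\infty)\times[-r,r]$ and radius $r$.

\paragraph{Landscapes.} A \emph{landscape} $\cL$ is a finite set of bars. Its gauge and its weight are
\[
\Phi_\cL=\min_{\beta\in\cL}\Phi_\beta,\qquad w_\cL=\kappa^{\max\{0,\,1-\Phi_\cL\}}.
\]
So the weight is $\kappa$ on the cores and $1$ outside the \emph{support} $\{\Phi_\cL<1\}$. We write $\cL\preceq\cL'$ if $w_\cL\leq w_{\cL'}$, and $\cL+(a,b)$ for a translate of $\cL$.

\subsection{Basic Properties}

\begin{proposition}\label{prop:basic}
Bars and landscapes have the following properties.
\begin{enumerate}
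\item The weight of a landscape is non-decreasing in $x$. The weight of a bar with left end $a$ and radius $\rho$ is independent of $x$ on $\{x\geq a\}$ and equals $1$ on $\{x\leq a-\rho\}$.
\item Suppose $\beta'$ has radius at least that of $\beta$, and the vertical range of its core contains that of $\beta$. Then $\Phi_{\beta'}\leq\Phi_\beta$ at and to the right of the left end of $\beta'$. If the core of $\beta'$ contains that of $\beta$, this holds everywhere.
\item The weights of a landscape at adjacent vertices differ by a factor of at most $2$.
\end{enumerate}
\end{proposition}

The first two items follow from the definitions. For the third, $\min\{\Phi,1\}$ is $2/(3h)$-Lipschitz and $e^{2/3}<2$.

We say that two sequences of weights \emph{agree near} a set $\Omega$, which may depend on time, if at each time they are equal on $\Omega$ and at all of its neighbors. The two walks, started at the same vertex, can then be coupled so that they coincide up to and including their first exit from $\Omega$. We use this repeatedly to ignore the parts of a landscape that the walker does not approach.

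\section{Walks in Landscapes}\label{sec:walks}

We need four estimates. The first bounds displacement, the second says that slowly shrinking landscapes hold the walker, the third says that they attract it, and the fourth describes the walk in a straight lane.

\begin{lemma}[Displacement]\label{lem:disp}
Let $a$ and $D\geq1$ be integers, and run the walk for $n$ steps.
\begin{enumerate}
\item If every $w_t$ is non-decreasing in $x$, then $x_t$ is the sum of a non-decreasing process and a martingale with increments bounded by $2$, and $\Pr[\min_t x_t\leq x_0-D]\leq n/D^2$.
\item If every $w_t$ is independent of $x$ on $\{a-1\leq x\leq a+D\}$, and $x_0\leq a$, then $\Pr[\max_t x_t\geq a+D]\leq n/D^2$. The same holds in the other three lattice directions.
\item If every $w_t$ is independent of $x$ everywhere, then $\Pr[\max_t|x_t-x_0|\geq D]\leq n/D^2$.
\end{enumerate}
\end{lemma}

A proof of Lemma~\ref{lem:disp} is in Appendix~\ref{app}. The next two lemmas rest on one inequality. Let $\Phi$ be the gauge of a landscape, and suppose the minimum defining $\Phi(u)$ is attained by a bar of radius $\rho$. Then for every $\lambda>0$,
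\begin{equation}\label{eq:key}
\frac14\sum_{v\sim u}e^{-\lambda\Phi(v)}\ \geq\ e^{-\lambda\Phi(u)}\,e^{-\lambda/\rho^2}\Bigl(1+\frac{\lambda^2\Phi(u)}{\rho^2}\Bigr).
\end{equation}
Indeed, let $p$ be the point of that bar's core nearest to $u$, and write $u-p=(d_1,d_2)$. Since $\Phi(v)\leq|v-p|^2/\rho^2$, the left side is at least
\[
e^{-\lambda\Phi(u)-\lambda/\rho^2}\cdot\tfrac12\bigl(\cosh(2\lambda d_1/\rho^2)+\cosh(2\lambda d_2/\rho^2)\bigr).
\]
Now use $\cosh z\geq1+z^2/2$ and $d_1^2+d_2^2=\rho^2\Phi(u)$.

\begin{lemma}[Trapping]\label{lem:trap}
Let $\cL_0,\ldots,\cL_n$ be landscapes with gauges $\Phi_t$ and with all radii in $[\rho_-,\rho_+]$. Suppose that $\sqrt{\Phi_{t+1}}\leq\sqrt{\Phi_t}+\rho_+^{-2}$ for all $t<n$, and that $\Phi_0(X_0)\leq1/4$. Then, except with probability
\[
2\bigl(1+9e^{10}hn/\rho_-^2\bigr)\kappa^{-1/4},
\]
we have $\Phi_t(X_t)<3/4$ for all $t\leq n$ and, if $n\geq\rho_+^2$, also $\Phi_n(X_n)\leq1/4$.
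\end{lemma}

The hypothesis on the gauges holds whenever the sides of the cores move at speed at most $\rho_-/\rho_+^2$, one side of each core at a time.

\begin{proof}
Let $\psi_t=\kappa^{\Phi_t(X_t)}$, and let $\sigma$ be the first time that $\Phi_t(X_t)\geq3/4$. Condition on the walk up to a time $t<\sigma$. Let $u=X_t$ and $\phi=\Phi_t(u)$, and let $\rho\geq30$ be the radius of a bar attaining this minimum.

Each neighbor $v$ of $u$ has $\sqrt{\Phi_t(v)}\leq\sqrt\phi+1/\rho<1$. Hence $w_t(v)=\kappa^{1-\Phi_t(v)}$ and $\Phi_{t+1}(v)\leq\Phi_t(v)+3/\rho^2$. By~\eqref{eq:key} with $\lambda=h$,
\[
\E\psi_{t+1}\leq\frac{4e^{3h/\rho^2}}{\sum_{v\sim u}e^{-h\Phi_t(v)}}
\leq\frac{\psi_t\,e^{4h/\rho^2}}{1+h^2\phi/\rho^2}
\leq\psi_t\exp\Bigl(\frac h{\rho^2}\Bigl(4-\frac{h\phi}2\Bigr)\Bigr).
\]
The last step uses $1+z\geq e^{z/2}$ for $z\in[0,1]$.

Set $\alpha=h/\rho_+^2$ and $\omega=9e^{10}h/\rho_-^2$. If $h\phi\geq10$, the right side is at most $e^{-\alpha}\psi_t$. Otherwise $\psi_t\leq e^{10}$, and the right side is at most $\psi_t(1+8h/\rho_-^2)\leq e^{-\alpha}\psi_t+\omega$. So in both cases
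\[
\E\psi_{t+1}\leq e^{-\alpha}\psi_t+\omega.
\]
It follows that $\E\psi_{\sigma\wedge n}\leq\kappa^{1/4}+n\omega$, and so $\Pr[\sigma\leq n]\leq(\kappa^{1/4}+n\omega)\kappa^{-3/4}$. It also follows that $\E[\psi_n;\sigma>n]\leq e^{-\alpha n}\kappa^{1/4}+n\omega$, which is at most $1+n\omega$ when $n\geq\rho_+^2$. In that case Markov's inequality gives $\Pr[\sigma>n,\ \psi_n>\kappa^{1/4}]\leq(1+n\omega)\kappa^{-1/4}$. Adding the two bounds proves the lemma.
\end{proof}

\begin{lemma}[Capture]\label{lem:capture}
Consider the walk in a fixed landscape with gauge $\Phi$ and radii at most $\rho_+$, and suppose $\Phi(X_0)\leq3/2$. With probability at least $e^{-13}$, it reaches $\{\Phi\leq1/4\}$ within $e^{30}\rho_+^2$ steps and before reaching $\{\Phi\geq2\}$.
\end{lemma}

\begin{lemma}[Straight lane]\label{lem:lane}
There is an absolute constant $p_0\in(0,1)$ with the following property. Let $s\geq3h$ be an integer, and consider the walk in the single track $\Pi_s(-\infty)$.
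\begin{enumerate}
\item If $|y_0|\leq3s/2$, then with probability at least $p_0$ we have $|y_t|<2s$ for all $t\leq100s^2$, and $|y_{100s^2}|\leq s/2$.
\item For $n\geq320$ and any set $J$ of integers, $\Pr[x_n\in J]\leq1/10+2|J|/\sqrt n$.
\end{enumerate}
\end{lemma}

Proofs of Lemmas~\ref{lem:capture} and~\ref{lem:lane} are in Appendix~\ref{app}. It is important that the constants in these two lemmas do not depend on $\kappa$.

\section{Conveyors}

In this section we define conveyors and describe how to build them. The analysis of the recursive step is in Section~\ref{sec:error}.

\subsection{Parameters and Definition}\label{sec:params}

We choose the parameters in the following order. First define the absolute constants
\[
q=e^{-13}p_0/32,\qquad A=\lceil8/q\rceil.
\]
Next let $m$ be a large integer, and set
\[
N=1+\lceil q^{-1}\ln(6m)\rceil,\qquad C=2\lceil\sqrt m\ln m\rceil.
\]
We take $m$ large enough that
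\begin{equation}\label{eq:params}
10N+4\leq C\leq m\qquad\text{and}\qquad C^2\geq4\cdot10^6AmN.
\end{equation}
Then choose $\kappa\geq e^{10}$ so large that
\begin{equation}\label{eq:eta}
\eta:=2\bigl(1+900e^{10}AmC^6h\bigr)\kappa^{-1/4}\leq\frac1{6m(N+3)}.
\end{equation}
Finally let $r_0$ be a multiple of $C$ with $r_0/C\geq3h$. At \emph{level} $j\geq0$, the width, margin, duration, and length are
\[
r_j=C^jr_0,\qquad M_j=10AmC\,r_j,\qquad T_j=100AmC^2r_j^2,
\]
\[
\ell_0=10CM_0,\qquad \ell_j=m\ell_{j-1}+5M_j\quad(j\geq1).
\]
Since $m\geq C$, induction gives $\ell_j\geq10CM_j$. Also $\ell_j\geq m^j$ and $T_j=10CM_jr_j$. We write
\[
\xi=T_j/M_j^2=1/(Am).
\]
At level $j$ we apply Lemma~\ref{lem:trap} only for at most $T_j$ steps and with radii at least $r_j/C^2$. Each application therefore fails with probability at most $\eta$.

\begin{definition}[Conveyor]\label{def:conveyor}
Write $r,M,T,\ell$ for $r_j,M_j,T_j,\ell_j$. A \emph{conveyor of level $j$} is a sequence of landscapes $\cL_0\succeq\cL_1\succeq\cdots\succeq\cL_T$, together with an \emph{input set} $I\supseteq[2M,\ell-5M]\times[-r/2,r/2]$, satisfying the following conditions.
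\begin{enumerate}
\item[(C1)] Every bar has left end in $[0,\ell+3M]$, radius at most $r/C$, and support in $\{|y|<r\}$. The bars of $\cL_T$ have left end at least $\ell$ and radius exactly $r/C$.
\item[(C2)] $\cL_0+(\ell,0)\preceq\cL_T\cup\{\Pi_r(\ell+5M)\}$.
\item[(C3)] Start the walk at any vertex of $I$, and use $\cL_t$ for the step at time $t$. With probability at least $1-1/(2m)$, it stays in $\{x\leq\ell+4M,\ |y|\leq r\}$ up to time $T$, and it ends with $X_T\in I+(\ell,0)$ and $\Phi_{\cL_T}(X_T)\leq1/4$.
\end{enumerate}
\end{definition}

Condition (C1) gives $\cL_0\preceq\{\Pi_r(0)\}$, so a conveyor can be carved out of a flat track. Condition (C2) allows a second copy to be carved out when the first has finished, and (C3) delivers the walker into the input set of that copy.

\begin{theorem}\label{thm:conveyor}
There is a conveyor of every level $j\geq0$. For $j\geq1$ it can be chosen so that $I=[2M,\ell-5M]\times[-r/2,r/2]$ and the support of $\cL_0$ is disjoint from $\{x\leq\ell-3M,\ |y|\leq r/2+1\}$.
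\end{theorem}

\subsection{The Base Case}

At level $0$, let $\cL_t$ be the single bar with core $[2M+t/r,\infty)\times[-r/2,r/2]$ and radius $r/C$. Let $I=\{\Phi_{\cL_0}\leq1/4,\ x\leq\ell-5M\}$. Since $T/r=\ell$, we have $\cL_T=\cL_0+(\ell,0)$, and (C1) and (C2) hold.

By Lemma~\ref{lem:trap}, except with probability $\eta$ the walk stays in the support and ends at gauge at most $1/4$. The weights are independent of $x$ on $\{x\geq\ell+2M\}$. So by Lemma~\ref{lem:disp}, except with probability $\xi$ the walk stays in $\{x\leq\ell+4M\}$. Since $\ell+4M\leq2\ell-5M$ and $\eta+\xi\leq1/(2m)$, condition (C3) holds.

\subsection{The Recursive Construction}\label{sec:construction}

Let $j\geq1$, and let $(\cL'_t)$ be a conveyor of level $j-1$. Write $s=r/C$, $M'=M/C$, $T'=T/C^2$, and $\ell'$ for its width, margin, duration, and length. Set
\[
b=m\ell'=\ell-5M,\qquad \tau=10^6M'^2=10^6AmT'.
\]
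The input set of the new conveyor is $I=[2M,b]\times[-r/2,r/2]$.

\paragraph{The initial landscape.} For $1\leq i\leq N$ let $z_i=r/2+5is$ and $z_{-i}=-z_i$. For $1\leq|i|\leq N$, \emph{lane $i$} is initially the track $\Pi_s(0)+(0,z_i)$. Its support will always lie in the strip $\{|y-z_i|<2s\}$. These strips are separated by gaps of width at least $s$, and by~\eqref{eq:params} they lie in $\{|y|<r\}$. The \emph{station} is the bar with core $[b+3M,\infty)\times[-(r-s),r-s]$ and radius $s$. The landscape $\cL_0$ consists of the $2N$ lanes and the station (Figure~\ref{fig}). It has the support property required in Theorem~\ref{thm:conveyor}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=1cm,y=0.55cm]
\foreach \z in {1.6,2.3,3.0,-1.6,-2.3,-3.0}
  \fill[gray!45] (0,\z-0.2) rectangle (10,\z+0.2);
\fill[gray!45] (10,-3.4) rectangle (12,3.4);
\draw[dashed] (1,-1) rectangle (8.5,1);
\node at (4.75,0) {input set $I$};
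\node at (11,0) {station};
\node[left] at (0,1.6) {\small lane $1$};
\node[left] at (0,3.0) {\small lane $N$};
\node[left] at (0,-1.6) {\small lane $-1$};
\node[left] at (0,-3.0) {\small lane $-N$};
\node[below] at (0,-3.4) {\small $0$};
\node[below] at (8.5,-3.4) {\small $b$};
\node[below] at (10,-3.4) {\small $b+3M$};
\end{tikzpicture}
\caption{The cores of the initial landscape, not to scale. All cores continue to the right.}\label{fig}
\end{figure}

\paragraph{Running a lane.} To \emph{run} lane $i$ is to execute $m$ copies of the smaller conveyor in it, from left to right. At step $t\in\{0,\ldots,T'-1\}$ of copy $k\in\{1,\ldots,m\}$, the lane is
\begin{equation}\label{eq:run}
\bigl(\cL'_t+((k-1)\ell',z_i)\bigr)\ \cup\ \bigl\{\Pi_s(k\ell'+5M')+(0,z_i)\bigr\}.
\end{equation}
Afterwards the lane is given by~\eqref{eq:run} with $k=m$ and $t=T'$, and we call it a \emph{stub}. By (C1) and (C2) for the smaller conveyor, running a lane never increases its weight. Throughout, the bars of the lane have left ends at most $b+5M'$, radii at most $s$, and cores in $\{|y-z_i|\leq s\}$. The bars of a stub have left ends at least $b$ and radii $s$ or $s/C$.

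\paragraph{The passes.} We perform $N$ passes in order. In \emph{pass $i$}, nothing changes for $\tau+T'$ steps, and then lanes $i$ and $-i$ are run simultaneously. A pass lasts $\tau+(m+1)T'$ steps. By~\eqref{eq:params}, all the passes together take at most $T/2$ steps.

\paragraph{The funnel.} Three stages follow. In each of them the motion is at speed $1/r$.
\begin{enumerate}
\item Translate all the stubs to the right by $3M$. Their cores are then inside the core of the station, so deleting them does not change the weight. Delete them.
\item Add the $2N$ tracks $\Pi_s(\ell)+(0,z_i)$. Their cores are also inside the core of the station, so this does not change the weight. Then shrink the vertical range of the station's core symmetrically, from $[-(r-s),r-s]$ to $\{0\}$.
\item Move the left end of the station from $b+3M$ to $\ell+2M+s$. Then leave the landscape unchanged until time $T$.
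\end{enumerate}
The motion in these stages takes $(7M+r)r\leq T/2$ steps, so it fits in the available time.

The weights never increase, and (C1) holds by construction. The translate $\cL_0+(\ell,0)$ consists of the tracks added in stage~2, which belong to $\cL_T$, and a translated station whose core lies inside that of $\Pi_r(\ell+5M)$. So (C2) holds. It remains to prove (C3).

\section{Error Reduction for Conveyors}\label{sec:error}

We keep the notation of Section~\ref{sec:construction}. Say that the walk is \emph{parked} at time $t$ if some stub that exists at time $t$ has gauge at most $1/4$ at $X_t$. We first show that one pass parks the walk with constant probability, and then that the passes together almost always do so.

Note that throughout the passes,
\begin{equation}\label{eq:flat}
\text{the weights are independent of $x$ on }\{b+5M'\leq x\leq b+3M-s\}.
\end{equation}
For $1\leq i\leq N$ define
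\[
W_i=\{M\leq x\leq b+2M,\ \ |y|<z_i+2s\}.
\]

\subsection{A Single Pass}

\begin{lemma}\label{lem:pass}
If the walk is in $W_i$ at the start of pass $i$, then with probability at least $q$ it is parked at some time during that pass, including its final time.
\end{lemma}

\begin{proof}
Measure time from the start of the pass, and call $\{M/2\leq x\leq b+5M/2\}$ the \emph{window}. By Lemma~\ref{lem:disp} and~\eqref{eq:flat}, the walk leaves the window during the pass with probability at most $8\xi\leq q$. So it suffices to show that, with probability at least $2q$, the walk is parked or leaves the window.

For this purpose we may change the environment, provided it agrees with the original near the window. We delete the station, and we move the left end of each lane to $-\infty$ until that lane starts running.

\medskip\noindent\emph{Step 1: entering a trap.} Let $\Phi$ be the gauge of the landscape formed by lanes $\pm i$ and the existing stubs. The other lanes have supports in $\{|y|>z_i+3s\}$, so the environment agrees with this landscape near $\{\Phi<2\}\cup\{|y|\leq z_i\}$ until time $\tau+T'$.

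Every vertex with $z_i\leq|y|<z_i+2s$ has $\Phi<1$. So until the walk reaches $\{\Phi\leq3/2\}$, it is a simple random walk confined to $\{|y|<z_i\}$. For simple random walk $y_t^2-t/2$ is a martingale, so the expected time to reach $\{\Phi\leq3/2\}$ is at most $2r^2$. With probability at least $1/2$ this takes at most $4r^2$ steps.

Now apply Lemma~\ref{lem:capture}. We have $\tau/2\geq4r^2+e^{30}s^2$, because $\tau\geq10^8A^2r^2$ and $A\geq e^{13}$. So with probability at least $e^{-13}/2$, the walk reaches $\{\Phi\leq1/4\}$ by time $\tau/2$. It is then either parked, or at gauge at most $1/4$ for lane $i$ or lane $-i$. In the latter case we may assume by symmetry that it is lane $i$.

\medskip\noindent\emph{Step 2: avoiding the joints between copies.} From this stopping time until time $\tau$, compare the walk with the walk in the straight lane $\Pi_s(-\infty)+(0,z_i)$. The two environments agree near $\{|y-z_i|<2s\}$, and at least $\tau/2$ steps remain. In the straight lane:
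\begin{itemize}
\item Except with probability $\eta$, the walk stays in $\{|y-z_i|<2s\}$ and is at gauge at most $1/4$ at time $\tau$ (Lemma~\ref{lem:trap}).
\item Except with probability $\xi$, it moves horizontally by less than $M$ (Lemma~\ref{lem:disp}).
\item Since $\ell'\geq10M$, at most $17M'$ integers are both within $M$ of its starting column and within $8M'$ of $\ell'\Z$. It ends in one of these columns with probability at most $1/10+34M'/\sqrt{\tau/2}\leq3/20$ (Lemma~\ref{lem:lane}).
\end{itemize}
So with probability at least $1/2$, at time $\tau$ the walk is at gauge at most $1/4$ for lane $i$, and $x_\tau$ is at distance more than $8M'$ from $\ell'\Z$. If $x_\tau<M/2$, the walk has left the window and we are done. Otherwise there is a $k\in\{1,\ldots,m+1\}$ such that
\[
x_\tau>(k-1)\ell'+8M',\qquad\text{and}\qquad x_\tau<k\ell'-8M'\ \text{ if }k\leq m.
\]

\medskip\noindent\emph{Step 3: entering an input set.} Let $t_k=\tau+kT'$. This is the time at which copy $k$ starts if $k\leq m$, and the end of the pass if $k=m+1$. By~\eqref{eq:run} and item~2 of Proposition~\ref{prop:basic}, before time $t_k$ the environment agrees with the straight lane near
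\[
\{x\geq(k-1)\ell'+6M',\ \ |y-z_i|<2s\}.
\]
In the straight lane, apply Lemma~\ref{lem:trap} from time $\tau$ to time $t_k-100s^2$, and apply item~1 of Lemma~\ref{lem:lane} to the last $100s^2$ steps. By Lemma~\ref{lem:disp}, the horizontal displacement between times $\tau$ and $t_k$ stays below $M'$ except with probability $(m+1)T'/M'^2\leq2/A$.

So with probability at least $(1-\eta)p_0-2/A\geq p_0/2$, the two walks coincide until time $t_k$, and at that time $|y-z_i|\leq s/2$ and $|x-x_\tau|<M'$. If $k=m+1$, the walk is then in the core of the track in the stub of lane $i$, so it is parked. If $k\leq m$, it is in the input set of copy $k$.

\medskip\noindent\emph{Step 4: traveling along the lane.} While a copy is running, the environment agrees with that copy alone near the region named in its condition (C3). This is because the track ahead of it in~\eqref{eq:run} begins $M'$ further to the right and has radius $s\leq M'-1$. Applying (C3) to copies $k,\ldots,m$ in turn shows that the walk is parked at the end of the pass with probability at least $1-m/(2m)=1/2$.

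\medskip
Multiplying the four bounds gives $\frac{e^{-13}}2\cdot\frac12\cdot\frac{p_0}2\cdot\frac12=2q$, as required.
\end{proof}

The probability $q$ does not depend on $m$. This is why logarithmically many passes are enough.

\begin{corollary}\label{cor:residual}
Start the walk in $I$. The probability that it is in $W_i$ at the start of pass $i$ for every $i\leq N$, but is never parked during passes $1,\ldots,N-1$, is at most $1/(6m)$.
\end{corollary}

\begin{proof}
For $u\in W_i$ and $v\in W_{i+1}$, let $\mathbf{E}_i(u,v)$ be the probability that a walk starting pass $i$ at $u$ is not parked during that pass and finishes it at $v$. By Lemma~\ref{lem:pass}, the residual matrix $\mathbf{E}_i$ has row sums at most $1-q$. The probability in question is a row sum of $\mathbf{E}_1\cdots\mathbf{E}_{N-1}$, so it is at most $(1-q)^{N-1}\leq1/(6m)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:conveyor}}

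We verify (C3) for the construction of Section~\ref{sec:construction}, which completes the induction on $j$. Start the walk in $I$. In each paragraph below we discard an event, and we assume that none of the previously discarded events occurs.

\paragraph{Horizontal confinement.} We have $2M\leq x_0\leq b$. By Lemma~\ref{lem:disp} and~\eqref{eq:flat}, except with probability $2\xi$ we have $M\leq x_t\leq b+2M$ throughout the passes.

\paragraph{Vertical confinement.} Fix $2\leq i\leq N$, and suppose the walk reaches $\{|y|=z_i\}$ before pass $i$ starts. At the first such time it is in the core of lane $i$ or lane $-i$, and that lane has not yet changed. Near the part of its strip with $M\leq x\leq b+2M$, the environment agrees with a straight lane. By Lemma~\ref{lem:trap}, except with probability $\eta$ the walk stays in that strip until pass $i$ starts.

So except with probability $(N-1)\eta$, for every $i\leq N$ the walk stays in $W_i$ up to the start of pass $i$. In particular $|y_t|<r$ up to the start of pass $N$.

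\paragraph{Parking.} By Corollary~\ref{cor:residual}, except with probability $1/(6m)$ the walk is parked at some time no later than the start of pass $N$. From the first such time, apply Lemma~\ref{lem:trap} to the stub in which it is parked. This stub does not change during the remaining passes, and the environment agrees with it near the part of its strip with $x\leq b+2M$. So except with probability $\eta$, the walk stays in the support of the stub and is at gauge at most $1/4$ when the passes end.

\paragraph{Stages 1 and 2.} During these stages the weights are independent of $x$ on $\{b+3M\leq x\leq\ell-s\}$, by item~2 of Proposition~\ref{prop:basic}. By Lemma~\ref{lem:disp}, except with probability $\xi$ the walk stays in $\{x\leq b+4M\}$.

In stage~1, apply Lemma~\ref{lem:trap} to the whole landscape. Its radii are $s/C$ and $s$, so the permitted speed is $(s/C)/s^2=1/r$. At the end of the stage the gauge of the landscape equals that of the station. In stage~2, apply Lemma~\ref{lem:trap} to the station alone, since the added tracks do not affect the weights near $\{x\leq b+4M\}$. So except with probability $2\eta$, the walk stays in $\{|y|<r\}$ and finishes stage~2 at gauge at most $1/4$ for the station.

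\paragraph{Stage 3.} The support of the station now lies in $\{|y|<s\}$, away from the added tracks. By Lemma~\ref{lem:trap}, except with probability $\eta$ the walk stays in this support and is at gauge at most $1/4$ at time $T$. In that case $x_T\geq\ell+2M$ and $|y_T|\leq s/2$.

The weights in this stage are independent of $x$ on $\{x\geq\ell+2M+s\}$. So except with probability $\xi$, the walk stays in $\{x\leq\ell+4M\}$. Since $\ell+4M\leq2\ell-5M$, we conclude that $X_T\in I+(\ell,0)$.

\medskip
The discarded events have total probability at most
\[
4\xi+(N+3)\eta+\frac1{6m}\leq\frac1{2m},
\]
by~\eqref{eq:eta} and the fact that $A\geq24$. This proves (C3). \qed

\section{Transience on the Square Lattice}

We now run conveyors of increasing levels one after another, each starting inside the empty middle of the next. Infinitely many of them may fail. But a single success moves the walker far enough to cover a long run of later failures.

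\begin{theorem}\label{thm:main}
For every $\eps>0$ there are a constant $K$ and deterministic conductances $c_t\colon E(\Z^2)\to[1,K]$, for $t\geq0$, with the following properties.
\begin{enumerate}
\item For every edge $e$, the sequence $c_t(e)$ is non-increasing and equals $1$ for all large $t$.
\item From every starting vertex, almost surely $x_t\geq t^{1-\eps}$ for all large $t$.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume $\eps<1/2$. Take $m$ so large that~\eqref{eq:params} holds and
\[
\gamma:=\frac{\ln m}{2\ln C}>1-\eps.
\]
This is possible because $\gamma\to1$ as $m\to\infty$. Choose the remaining parameters as in Section~\ref{sec:params}, and let $K=\kappa^2$.

\medskip\noindent\emph{The environment.} For $n\geq1$, let $\mathcal{C}_n$ be the conveyor of level $n^2$ from Theorem~\ref{thm:conveyor}, translated to the left by $3M_{n^2}$. Write $R_n=r_{n^2}$ and $L_n=\ell_{n^2}$. Set $\theta_1=0$ and $\theta_{n+1}=\theta_n+T_{n^2}$, so that $\theta_{n+1}\leq2T_{n^2}$.

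The conveyor $\mathcal{C}_n$ stays in its initial landscape until time $\theta_n$, runs until time $\theta_{n+1}$, and is then deleted. Let $w_t$ be the supremum of the weights of all the conveyors present at time $t$, and let $c_t(u,v)=w_t(u)w_t(v)$. Then $w_t$ takes values in $[1,\kappa]$, is non-increasing in $t$, and is non-decreasing in $x$.

By Theorem~\ref{thm:conveyor} and the bound $\ell_j\geq10CM_j$, the weight of $\mathcal{C}_n$ is always $1$ on and next to
\[
\Omega_n=\{x\leq L_n/2,\ |y|\leq R_n/2\}
\]
before time $\theta_n$. The sets $\Omega_n$ increase to the whole plane, so each vertex is affected by only finitely many conveyors. This proves item~1. Also, the input set of $\mathcal{C}_n$ contains
\[
B_n=[-R_n/2,\,L_n/2]\times[-R_n/2,\,R_n/2].
\]

\medskip\noindent\emph{The walk is in position for all but finitely many conveyors.} Fix the starting vertex and let $n$ be large. Up to time $\theta_{n+1}$, the environment agrees near $B_{n+1}$ with the one obtained by deleting $\mathcal{C}_{n+1},\mathcal{C}_{n+2},\ldots$. By (C1), the weights of this smaller environment are independent of $x$ on $\{x\geq L_n\}$ and equal $1$ on $\{|y|\geq R_n\}$.

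Apply Lemma~\ref{lem:disp} with $D=R_{n+1}/4$, using item~1 to the left and item~2 in the other three directions. The walk leaves $B_{n+1}$ by time $\theta_{n+1}$ with probability at most
\[
4\cdot\frac{2T_{n^2}}{(R_{n+1}/4)^2}=O(C^{-4n}).
\]
By the Borel--Cantelli lemma, almost surely $X_{\theta_n}\in B_n$ for all large $n$.

\medskip\noindent\emph{Long runs of failures do not occur.} Let $F_n$ be the event that $X_{\theta_n}\in B_n$ and $x_{\theta_{n+1}}<L_n/2$. The region named in condition (C3) for $\mathcal{C}_n$ lies inside $\Omega_{n+1}$, so the later conveyors do not interfere with it. When $\mathcal{C}_n$ succeeds, the walk ends with $x\geq L_n-M_{n^2}\geq L_n/2$. Hence $F_n$ has conditional probability at most $1/2$ given the walk up to time $\theta_n$.

Let $k=\lceil\sqrt n\rceil$. The event $F_{n-k}\cap\cdots\cap F_{n-1}$ has probability at most $2^{-k}$, which is summable in $n$. So almost surely, for all large $n$ there is an $n'\in[n-k,n-1]$ with
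\[
x_{\theta_{n'+1}}\geq L_{n'}/2\geq L_{n-k}/2.
\]

\medskip\noindent\emph{The walk does not fall back.} By Lemma~\ref{lem:disp}, $x_t$ is a non-decreasing process plus a martingale with bounded increments. By Azuma's inequality and the Borel--Cantelli lemma, almost surely the maximum absolute value of this martingale up to time $t$ is at most $t^{1/2+o(1)}$. So for all large $n$ and all $t\in[\theta_n,\theta_{n+1})$,
\[
x_t\geq L_{n-k}/2-t^{1/2+o(1)}.
\]
Here $L_{n-k}\geq m^{(n-k)^2}=m^{(1-o(1))n^2}$, while $t\leq2T_{n^2}=C^{(2+o(1))n^2}$. Therefore
\[
x_t\geq t^{\gamma-o(1)}-t^{1/2+o(1)}.
\]
Since $\gamma>1-\eps>1/2$, this proves item~2.
\end{proof}

\appendix

\section{Omitted Proofs from Section~\ref{sec:walks}}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:disp}]
In item~1, a step to the right is always at least as likely as a step to the left, so $x_t$ is a submartingale. In its Doob decomposition, the martingale increments are bounded by $2$ and have conditional variance at most $1$. Kolmogorov's maximal inequality gives the bound. Item~3 is the same argument with no drift.

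For item~2, let $f(x)=\max\{0,x-a\}^2$. If $x_t\leq a-1$, the next step does not change $f$. If $a\leq x_t<a+D$, steps to the left and right are equally likely, so the expected increase of $f$ is at most $1$. Thus $f(x_t)-t$ is a supermartingale until $x_t$ reaches $a+D$, and optional stopping gives the bound. This argument does not use monotonicity of the weights, so it applies in every lattice direction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:capture}]
Let $g=e^{-8\Phi}$, and let $\sigma$ be the first time that $\Phi(X_t)\notin(1/4,2)$. Consider a vertex $u$ with $1/4<\Phi(u)<2$, and let $\rho\geq30$ be the radius of a bar attaining the minimum.

Both $g$ and the weight are non-increasing functions of $\Phi$. By Chebyshev's sum inequality, the expectation of $g$ after one step from $u$ is therefore at least the unweighted average of $g$ over the neighbors of $u$. By~\eqref{eq:key} with $\lambda=8$, this average is at least
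\[
g(u)\Bigl(1-\frac8{\rho^2}\Bigr)\Bigl(1+\frac{16}{\rho^2}\Bigr)\geq g(u)\Bigl(1+\frac4{\rho^2}\Bigr)\geq g(u)+\frac{4e^{-16}}{\rho_+^2}.
\]
Since $0\leq g\leq1$, optional stopping gives $\E\sigma\leq e^{16}\rho_+^2/4$ and $\E g(X_\sigma)\geq e^{-12}$. The first bound gives $\Pr[\sigma>e^{30}\rho_+^2]\leq e^{-14}/4$. The second gives $\Pr[\Phi(X_\sigma)\leq1/4]\geq e^{-12}-e^{-16}$. The difference of these two numbers exceeds $e^{-13}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lane}]
The weight depends only on $|y|$ and is non-increasing in $|y|$. By item~3 of Proposition~\ref{prop:basic}, each step is horizontal with probability at least $1/3$ and vertical with probability at least $1/3$.

For item~1, let $\sigma$ be the first time that $|y_t|\in\{0,2s\}$. Before $\sigma$, the process $|y_t|$ is a supermartingale and $(2s-|y_t|)^2-t/3$ is a submartingale. Hence $\Pr[|y_\sigma|=2s]\leq3/4$ and $\E\sigma\leq12s^2$. So with probability at least $1/4-12/100>1/8$, we have $y_\sigma=0$ and $\sigma\leq100s^2$.

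In $\{|y|\leq s/2\}$ the walk is a simple random walk. By the invariance principle, simple random walk started on the line $y=0$ stays in this strip for $100s^2$ steps with probability bounded below by a positive constant, uniformly over $s\geq30$. This proves item~1.

For item~2, the number $n'$ of horizontal steps stochastically dominates a binomial variable with parameters $n$ and $1/3$. By Chebyshev's inequality, $\Pr[n'<n/4]\leq32/n\leq1/10$. Given the whole vertical trajectory, $x_n-x_0$ is a sum of $n'$ independent uniform signs, so it takes any one value with probability at most $1/\sqrt{n'}$. When $n'\geq n/4$, this is at most $2/\sqrt n$.
\end{proof}

\end{document}
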